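\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath,amssymb}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dfour}{\det\nolimits_4}
\newcommand{\cG}{{\cal G}}
\newcommand{\cM}{{\cal M}}

\begin{document}

\title{To rescue any star}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the energy of multibody exchange of massless neutrinos, summed to all orders, for an arbitrary static distribution of neutrons. It is at most a universal constant times $\int V^4$, where $V$ is the weak potential. For discrete neutrons with a hard core it is below $10^{-22}$ GeV per neutron, whatever their number and positions. For a large continuous star we prove that it tends to the energy of the neutrino condensate. For a well of depth $b$ with a sharp border we also obtain the next term, a surface tension $|b|^3/64\pi$.
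\end{abstract}

Fischbach argued that massless neutrino exchange among four or more neutrons gives a neutron star an energy far above its mass \cite{fisc}. A neutron density $n_n(x)$ acts on neutrinos as a potential $V=-G_Fn_n/\sqrt2$. Its mean value $b$, the radius $R$ of the star and the neutron hard core $r_c$ set the scales:
\begin{equation}
G_F=1.17\times10^{-5}\,{\rm GeV}^{-2},\quad |b|\sim20\,{\rm eV},\quad R\sim10\,{\rm km},\quad r_c\simeq0.5\,{\rm fm}.
\end{equation}
Perturbation theory is an expansion in $|b|R\sim10^{12}$.

Abada, Gavela and P\`ene resummed it for an infinite uniform medium \cite{agp}. They found only the energy density $-b^4/24\pi^2$ of the trapped neutrino sea.\footnote{On this sea see \cite{sea}. Ref.~\cite{apr} later revised the infinite-medium value to zero and found cutoff-dependent border effects.} For a spherical square well, Kiers and Tytgat found numerically that this value is approached, working up to $|b|R=100$ \cite{kt}. Arafune and Mimura recovered it by replacing the propagator with that of the infinite medium \cite{am}. Fischbach and Woodahl objected that a star consists of discrete neutrons, which continuum calculations leave out \cite{fw}, and the original claim was restated in 2018 \cite{f18}. We know of no earlier bound that covers general profiles or discrete neutrons.

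We allow any real, bounded, compactly supported $V$ of finite total variation $\|\nabla V\|_1$. This includes smooth stars, sharp borders and sums over individual neutrons of finite size. Let $W$ be the resummed energy of all loops with four or more insertions of $V$, and put $v=\|V\|_\infty$ and $a=\|V\|_1/\|\nabla V\|_1$. We prove the two bounds
\begin{align}
|W|&\le C\int V^4\,d^3x, \label{main}\\
|W|&\le \Big[9+\frac1{16\pi^2}\log_+\frac1{av}\Big]\,v^3\,\|V\|_1 , \label{explicit}
\end{align}
where $C$ is independent of $V$. For a profile $V(x/R)$ of any shape we prove that, as $R\to\infty$,
\begin{equation}
W=-\frac{R^3}{24\pi^2}\int V^4\,d^3x+o(R^3). \label{bulk}
\end{equation}
Finally, let $V$ equal $b$ on $R\Omega$ and vanish outside, where $\Omega$ is a bounded domain with $C^1$ boundary. Then
\begin{equation}
W=-\frac{b^4}{24\pi^2}\,|\Omega|R^3+\frac{|b|^3}{64\pi}\,|\partial\Omega|R^2+o(R^2). \label{two}
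\end{equation}
The framework is that of \cite{fisc,agp,kt}: one massless species, static spin-averaged neutrons, and one neutrino loop. Below, $C$ and $c$ denote positive constants that may change from line to line.

\section{Neutrino propagation in a finite star}

The neutrino Hamiltonian is $H=H_0+V$, with $H_0=-i\sigma\cdot\nabla$. The opposite helicity follows by reflection. For $\omega=\im z>0$ and $r=|x|$, the kernel of $G_z=(H_0-z)^{-1}$ is
\begin{equation}
G_z(x)=\Big[z+\Big(z+\frac ir\Big)\sigma\cdot\hat x\Big]\frac{e^{izr}}{4\pi r}. \label{kernel}
\end{equation}
Unless stated otherwise, $z=i\omega$ and we drop the subscript. Then
\begin{equation}
|G(x)|\le\omega^2\gamma(\omega r),\qquad \gamma(r)=\frac{(1+2r)e^{-r}}{4\pi r^2}\le\frac{e^{-r/2}}{2\pi r^2}. \label{gamma}
\end{equation}
One has $\|\gamma\|_1=3$, and the last inequality gives $\|\gamma\|_{4/3}<3$ and $\|r\gamma\|_{4/3}<3$.

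With $K=VG$, Schwinger's energy shift \cite{schw} is formally
\begin{equation}
-\tfrac12\Tr\big(|H|-|H_0|\big)=-\frac1\pi\int_0^\infty d\omega\,\re\Tr\log(1+K). \label{schw}
\end{equation}
By differentiating eq.~(\ref{kernel}), the kernel of $G^m$ is $i^m(\alpha+\beta\,\sigma\cdot\hat x)$ with $\alpha,\beta$ real. The three sides of a triangle have zero triple product, so
\begin{equation}
\tr\, G^{m_1}(x_1-x_2)\,G^{m_2}(x_2-x_3)\,G^{m_3}(x_3-x_1)\ \in\ i^{\,m_1+m_2+m_3}\,\mathbb R. \label{furry}
\end{equation}
Thus the third order, like the first, drops out of eq.~(\ref{schw}). The second order is the two-body force, to which we return in section 4. The remaining orders are collected in
\[
D(z)=\log\dfour(1+VG_z),\qquad \Phi(\omega)=\re D(i\omega).
\]
Here $\dfour(1+K)=\prod(1+\lambda)e^{-\lambda+\lambda^2/2-\lambda^3/3}$, the product running over the eigenvalues of $K$.

We use two standard facts on Schatten norms \cite{simon}. The first is Weyl's inequality, $\sum|\lambda|^p\le\|K\|_p^p$. The second is $\|f(x)g(-i\nabla)\|_p\le(2\pi)^{-3/p}\|f\|_p\|g\|_p$, valid for $p\ge2$. For $p>3$ it gives
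\begin{equation}
\|K\|_p^p\le c_p\,\omega^{3-p}\int|V|^p,\qquad c_p=\frac1{\pi^2}\int_0^\infty\frac{q^2\,dq}{(1+q^2)^{p/2}}, \label{kss}
\end{equation}
with $c_4=1/4\pi$ and $c_{7/2}\le7/3\pi^2<1/4$.

\medskip\noindent{\it Low frequencies.} Since $H$ is self-adjoint, $(1+VG_z)^{-1}=1-V(H-z)^{-1}$ has norm at most $1+v/\omega$. Hence $D$ is analytic in the upper half plane. Differentiating in the coupling, with $K=VG_z$,
\begin{equation}
D(z)=-\int_0^1 t^3\,\Tr\big[K^4(1+tK)^{-1}\big]dt,\qquad |D(z)|\le\Big(1+\frac v\omega\Big)\|K\|_4^4. \label{Dbound}
\end{equation}
Write $\Phi=\sum\varphi(\lambda)$, with $\varphi(\lambda)=\re[\log(1+\lambda)-\lambda+\lambda^2/2-\lambda^3/3]$. If $|\lambda|\le1/2$, then $|\varphi|\le|\lambda|^4/2$. Otherwise, the bound on the inverse gives
\[
|\varphi(\lambda)|\le\log(1+v/\omega)+2|\lambda|+|\lambda|^2/2+|\lambda|^3/3 .
\]
Therefore, for $3<p\le4$,
\begin{equation}
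|\Phi(\omega)|\le2^pc_p\Big[\frac76+\log\Big(1+\frac v\omega\Big)\Big]\,\omega^{3-p}\int|V|^p. \label{low}
\end{equation}
For $p<4$ this is integrable at $\omega=0$, and it grows only like the volume.

\medskip\noindent{\it High frequencies.} For $n\ge4$,
\begin{equation}
\Tr K^n=\int d^3x\int dy\;k_n(y)\,V(x)V(x+y_1)\cdots V(x+y_{n-1}), \label{loop}
\end{equation}
where $k_n(y)=\tr\,G(-y_1)G(y_1-y_2)\cdots G(y_{n-1})$. Closing the contour in the lower half plane,
\begin{equation}
\int k_n\,dy=\tr\,G_z^n(0)=\frac1{2\pi^2}\int_{-\infty}^\infty\frac{q^2\,dq}{(q-z)^n}=0 . \label{zero}
\end{equation}
We may thus subtract $V(x)^n$ from the product in eq.~(\ref{loop}). Now $\|V(\cdot+y)-V\|_1\le|y|\,\|\nabla V\|_1$, and each $|y_j|$ is at most the sum of the $n$ sides of the loop. Apply Young's inequality with four propagators in $L^{4/3}$, including the one weighted by its length, and the others in $L^1$. This gives
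\begin{equation}
|\Tr K^n|\le2n^2\,3^n\,v^{n-1}\|\nabla V\|_1\,\omega^{2-n}. \label{high}
\end{equation}
In particular $|D(i\omega)|\le Cv^3\|\nabla V\|_1/\omega^2$ for $\omega\ge4v$, and $\Phi$ is integrable.

\medskip\noindent{\it The regulator.} As in \cite{agp} we use Pauli--Villars regularization, which respects shifts of the energy variable.\footnote{For a rigorous construction of the regulated energy of a massive field, see \cite{ghls}.} The regulators are Dirac fields of large mass $M$ coupled to $V$. Each is counted with a factor $1/2$, and their fixed weights add up to $-1$.

Their propagators obey eq.~(\ref{gamma}) with $\omega$ replaced by $\kappa=(M^2+\omega^2)^{1/2}$. The estimates above carry over, except that for $n=4$ eq.~(\ref{zero}) becomes
\[
4\int\frac{d^3q}{(2\pi)^3}\,\frac{X^2-8\omega^2X+8\omega^4}{X^4}=\frac{M^4}{2\pi\kappa^5},\qquad X=q^2+\kappa^2 .
\]
For a regulator, then, $\Phi=-(M^4/8\pi\kappa^5)\int V^4+O(\kappa^{-2})$. Its energy $-\frac1{2\pi}\int_0^\infty\Phi\,d\omega$ tends to $\int V^4/24\pi^2$ as $M\to\infty$. The multibody energy is therefore exactly
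\begin{equation}
W=-\frac1{24\pi^2}\int V^4\,d^3x-\frac1\pi\int_0^\infty\Phi(\omega)\,d\omega . \label{exact}
\end{equation}
The local term corresponds to the well-known $V^3$ subtraction in the vacuum polarization of heavy atoms \cite{wk}. A prescription with a different coefficient of $\int V^4$ would change neither the form of the bounds nor the surface tension.

\section{Energy from neutrino exchange}

We first prove eq.~(\ref{explicit}). In units of $v^3\|V\|_1$, the pieces of eq.~(\ref{exact}) are bounded as follows.
\begin{itemize}
\item The local term is at most $1/24\pi^2$.
\item For $\omega<2v$, use eq.~(\ref{low}) with $p=7/2$ and $\int_0^\infty t^{-1/2}\log(1+1/t)\,dt=2\pi$. The result is at most $\frac{2^{7/2}}{4\pi}\big(\frac{7\sqrt2}3+2\pi\big)<8.7$.
\item For $\omega>2v$ the series $D=\sum_{n\ge4}(-1)^{n+1}\Tr K^n/n$ converges. Since $|\Tr K^n|\le(v/\omega)^{n-4}\|K\|_4^4$, the terms $n\ge5$ give at most $1/20\pi^2$.
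\item By eqs.~(\ref{kss}) and (\ref{high}), the term $n=4$ gives at most
\[
\frac1{4\pi}\int_{2v}^\infty\min\Big(\frac1{4\pi\omega},\frac{2592}{a\omega^2}\Big)d\omega\le\frac{11+\log_+(1/av)}{16\pi^2}.
\]
\end{itemize}
Adding the four pieces proves eq.~(\ref{explicit}).

To remove all reference to $v$ and $a$, we split the potential at a height set by the frequency, as Lieb and Thirring did for bound states \cite{lt}. Let $U_\omega$ equal $V$ where $|V|\le\omega/4$ and vanish elsewhere. Put
\[
A_\omega=U_\omega G,\qquad B_\omega=(V-U_\omega)G,\qquad p=\tfrac72,\quad s=\tfrac{21}5 .
\]
Then $\|A\|\le1/4$. Since $p<4<s$, integrating eq.~(\ref{kss}) over $\omega$ at fixed $x$ gives
\begin{equation}
\int_0^\infty\big(\|A_\omega\|_s^s+\|B_\omega\|_p^p\big)\,d\omega\le C\int V^4 . \label{AB}
\end{equation}

\medskip\noindent{\it Factorization.} Write $1+K=(1+Y)(1+A)$, with $Y=B(1+A)^{-1}$, so that $\|Y\|_p\le2\|B\|_p$. Let $\Pi$ be the part of $K-K^2/2+K^3/3$ of degree at least four in $(A,Y)$, where $K=A+Y+YA$. Then
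\begin{equation}
\Phi=\log|\dfour(1+A)|+\log|\dfour(1+Y)|-\re\Tr\Pi . \label{product}
\end{equation}
For finite rank this is the multiplicativity of the determinant, the terms of degree at most three cancelling order by order. The general case follows by continuity in $\|\cdot\|_4$.

Each word in $\Pi$ has $m=1,2$ or $3$ factors $Y$ and at least $4-m$ factors $A$. Use H\"older's inequality with exponent $p$ for $Y$ and, respectively, $21/5$, $14/3$ or $7$ for $4-m$ of the factors $A$. These exponents are all at least $s$, so $|\Tr\Pi|\le C(\|A\|_s^s+\|B\|_p^p)$. The power series also gives
\[
\big|\log|\dfour(1+A)|+\tfrac14\re\Tr A^4\big|\le C\|A\|_s^s .
\]
By eq.~(\ref{AB}), only $\dfour(1+Y)$ and $\Tr A^4$ remain to be controlled.

\medskip\noindent{\it The strong part of the potential.} We have
\[
|\varphi(\lambda)|\le C|\lambda|^p+\log_+\frac1{4|1+\lambda|}.
\]
Summed over the eigenvalues of $Y$, the first term is at most $C\|B\|_p^p$. For the second, let $\nu(t)$ be the largest dimension of a subspace on which $\|(1+Y)f\|\le t\|f\|$. Restrict $1+Y$ to the finite-dimensional invariant subspace belonging to the eigenvalues with $|1+\lambda|<1/4$. There the modulus of its determinant is the product of its singular values, so
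\begin{equation}
\sum\log_+\frac1{4|1+\lambda|}\le\int_0^{1/4}\nu(t)\,\frac{dt}t . \label{small}
\end{equation}

Take $t\le1/4$ and $f$ in a subspace counted by $\nu(t)$. Write $f=(1+A)g$ and $g=(H_0-i\omega)u$. Then $\|(H-i\omega)u\|\le2t\|g\|$, which implies
\[
\omega\|u\|\le2t\|g\|,\qquad \|Vu\|\ge\tfrac12\|g\| .
\]
Now pass to the higher frequency $\omega'=\omega/2t$ and put $g'=(H_0-i\omega')u$. We have $\|g'\|^2=\|H_0u\|^2+\omega'^2\|u\|^2\le2\|g\|^2$. Since $Vu=(A_{\omega'}+B_{\omega'})g'$, it follows that
\[
\|B_{\omega'}g'\|\ge\big(8^{-1/2}-\tfrac14\big)\|g'\|\ge\tfrac1{10}\|g'\| .
\]
The map $f\mapsto g'$ is injective, so $\nu(t)\le10^p\|B_{\omega/2t}\|_p^p$. When eq.~(\ref{small}) is integrated over $\omega$, the Jacobian $2t$ cancels the factor $1/t$. By eq.~(\ref{AB}), the result is at most $C\int V^4$.

\medskip\noindent{\it The four-point loop.} It remains to prove
\begin{equation}
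\int_0^\infty|\Tr A_\omega^4|\,d\omega\le C\int V^4 . \label{quartic}
\end{equation}
Power counting misses this by a logarithm. We use the paraproduct method of Coifman and Meyer \cite{cm}, with the Littlewood--Paley and Hardy--Littlewood inequalities \cite{stein}. We write $\cM$ for the maximal function.

Let $k$ be $k_4$ at $\omega=1$, and set $y_4=0$. Then $\omega\Tr A_\omega^4=\Lambda_\omega(U_\omega,\dots,U_\omega)$, where
\[
\Lambda_\omega(f_1,\dots,f_4)=\int d^3x\int d^9y\;k(y)\prod_{i=1}^4f_i(x+y_i/\omega).
\]
Put $\omega=2^n\tau$ with $1\le\tau<2$, and write $U_n$ for $U_\omega$. It suffices to bound $\sum_n|\Lambda_\omega|$ uniformly in $\tau$.

Let $P_j$ be the dyadic dilates of a smooth radial momentum cutoff, equal to one for $|\xi|\le2^j$ and to zero for $|\xi|\ge2^{j+1}$. Let $\Delta_j=P_j-P_{j-1}$. We first show that, uniformly in $l$,
\begin{equation}
\Big\|\Big(\sum_n|\Delta_{n+l}U_n|^2\Big)^{1/2}\Big\|_4\le C\|V\|_4 . \label{square}
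\end{equation}
Pair the left side with a finite sequence $(g_j)$ of unit norm in $L^{4/3}(\ell^2)$. The sets $\{|V|\le2^n\tau/4\}$ increase with $n$, so the pairing is at most $\int|V|\sup_m|\sum_{j\ge m}\Delta_jg_j|$. With $g=\sum_j\Delta_jg_j$,
\[
\sum_{j\ge m}\Delta_jg_j=g-P_mg+P_m(\Delta_mg_m+\Delta_{m+1}g_{m+1}).
\]
This is bounded by $C\cM g+C\cM(\sup_j|g_j|)$, whose $L^{4/3}$ norm is at most $C$. Eq.~(\ref{square}) follows.

Next, write $\Lambda_\omega(U_n,\dots,U_n)$ as the sum over $j$ of
\[
\Lambda_\omega(P_jU_n,\dots,P_jU_n)-\Lambda_\omega(P_{j-1}U_n,\dots,P_{j-1}U_n).
\]
Expand each argument into $P_{j-4}U_n$ and $\Delta_{j'}U_n$, with $j-3\le j'\le j$. Every surviving term contains $\Delta_jU_n$. If its other three arguments are all $P_{j-4}U_n$, it vanishes by momentum conservation. So each $j$ gives a bounded number of terms with two arguments of the form $\Delta_{j'}U_n$. The other two arguments are bounded pointwise by $C\cM V$.

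Put $j=n+l$. In these terms the momentum conjugate to $y\in\mathbb R^9$ has modulus between $2^{l-5}$ and $2^{l+2}$. We may therefore replace $k$ by $k^l=k*2^{9l}\psi(2^l\cdot)$, where $\hat\psi\in C_c^\infty(\mathbb R^9\setminus\{0\})$ equals one for $2^{-5}\le|\xi|\le4$. This kernel satisfies
\begin{equation}
\|k^l\|_1\le C2^{-|l|/4},\qquad \|\,|y|k^l\|_1+\|\nabla k^l\|_1\le C2^{|l|}. \label{kl}
\end{equation}
The second bound follows from $\int(1+|y|)|k|<\infty$. So does the first for $l\le0$, because $\int k=0$. For $l>0$, note that $|G|\le Cr^{-2}$ and $|\nabla G|\le Cr^{-3}$ give $\|G(\cdot+h)-G\|_{4/3}\le C|h|^{1/4}$. Young's inequality then gives $\|k(\cdot+h)-k\|_1\le C|h|^{1/4}$, and we use $\int\psi=0$.

Let $f_a,f_b$ be the two $\Delta$ arguments, and use $2|f_af_bf_cf_d|\le f_a^2f_c^2+f_b^2f_d^2$. With $F=(\cM V)^2$, each term is bounded by two expressions of the form
\begin{equation}
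C\int|\Delta_{j'}U_n|^2\,F^*\,d^3x,\qquad F^*(x)=\sup_n\int m(h)\,F\Big(x+\frac h{2^n\tau}\Big)d^3h . \label{weighted}
\end{equation}
Here $m$ is the marginal of $|k^l|$ in $h=y_c-y_a$, or in $h=y_d-y_b$. By eq.~(\ref{kl}),
\[
|\hat m(\xi)-\hat m(0)e^{-\xi^2}|\le C\min\big(2^{-|l|/4},\,2^{|l|}|\xi|,\,2^{|l|}/|\xi|\big).
\]
The Gaussian part of $F^*$ is at most $C2^{-|l|/4}\cM F$. For the rest, following \cite{drf}, bound the supremum by the $\ell^2$ norm in $n$ and apply Plancherel's theorem. Together,
\[
\|F^*\|_2\le C(1+|l|)2^{-|l|/4}\|F\|_2\le C(1+|l|)2^{-|l|/4}\|V\|_4^2 .
\]
Sum eq.~(\ref{weighted}) over $n$, using the Cauchy--Schwarz inequality and eq.~(\ref{square}). The remaining sum over $l$ converges. This proves eq.~(\ref{quartic}), and with it eq.~(\ref{main}).\footnote{The proof uses only $V\in L^4$, so eq.~(\ref{exact}) defines $W$ on that whole space. Eq.~(\ref{main}) is a Lieb--Thirring inequality for the massless Dirac sea. For the nonrelativistic Fermi sea such an inequality was proved in \cite{flls}.}

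\section{Energy from the neutrino condensate and its border}

Consider the profile $V(x/R)$. By eq.~(\ref{high}), $|D(i\omega)|\le CR^2/\omega^2$ for $\omega\ge4v$. By eq.~(\ref{Dbound}), the analytic functions $D/R^3$ are locally bounded in the upper half plane, uniformly in $R$. By Vitali's theorem they tend to zero everywhere. Eq.~(\ref{low}) allows us to take the limit under the integral over $\omega<4v$. Only the local term of eq.~(\ref{exact}) survives, which proves eq.~(\ref{bulk}).\footnote{A related limit, for a massive field in a slowly varying Lorentz scalar potential, is derived in \cite{ll}.} It also shows that eq.~(\ref{main}) is optimal up to the value of $C$.

We now take $V=b$ on $R\Omega$, with $R\ge1$, and go one order further. Constants may depend on $\Omega$. We must show that low frequencies, which probe the whole star, do not spoil the expansion in powers of $R$.

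\medskip\noindent{\it Localization at the border.} Take $z$ in the cone $|\re z|\le\omega$, and allow complex $b$ with $|\im b|\le\omega/2$. Put
\[
\cG=(H-z)^{-1},\qquad \mu=|z|+|b|,\qquad \theta(x)=\tr\,\cG^4(x,x),
\]
so that $\|\cG\|\le2/\omega$. Let $d$ be the distance from $x$ to the border. We claim that
\begin{equation}
|\theta(x)|\le C\frac{\mu^3}{\omega^4}\quad\text{for all }x,\qquad
|\theta(x)|\le C\frac{\mu^2e^{-c\omega d}}{\omega^4d}\quad\text{for }d\ge\frac1\mu . \label{theta}
\end{equation}

At $z_0=8i\mu$, the Born series dominates the kernel of $\cG(z_0)$ by a convolution kernel of $L^{4/3}$ norm $C\mu^{-1/4}$. The rows and columns of $\cG(z_0)^2$ thus have $L^2$ norm at most $C\mu^{-1/2}$, and they depend continuously on the point. The first bound follows from
\[
\cG^4=\cG(z_0)^2\,[1+(z-z_0)\cG]^4\,\cG(z_0)^2 .
\]

For the second, $V$ has a constant value $\beta$ on the ball of radius $d$ about $x$. Let $\eta$ be a smooth cutoff supported in this ball and equal to one on the ball of radius $d/2$. Choose it so that $\Gamma=[H_0,\eta]$ obeys $|\Gamma|\le C/d$. With $\tilde G=G_{z-\beta}$,
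\[
\cG\eta=\eta\tilde G-\cG\Gamma\tilde G,\qquad \eta\cG=\tilde G\eta+\tilde G\Gamma\cG .
\]
Near $(x,x)$, the kernel of $\cG-\tilde G$ is therefore that of $-\tilde G(\eta\Gamma+\Gamma\cG\Gamma)\tilde G$. On the support of $\Gamma$, eq.~(\ref{kernel}) gives $|\tilde G(x-y)|\le C(\mu/d)e^{-c\omega d}$. Hence, decreasing $c$ in the last step,
\[
|(\cG-\tilde G)(x,x)|\le C\Big(\mu^2+\frac{\mu^2}{\omega d}\Big)e^{-c\omega d}\le C\frac{\mu^2}{\omega d}e^{-c\omega d}.
\]
The same holds on a circle of radius $\omega/4$ about $z$. Now $\cG^4=\frac16\partial_z^3\cG$, and $\tr\,\tilde G^4(x,x)=0$ by eq.~(\ref{zero}). Cauchy's estimate completes the proof of eq.~(\ref{theta}).

The layer $d\le t$ has volume at most $Ct(R^2+t^2)$. Summing over dyadic layers, $\Theta=\int\theta\,d^3x$ is analytic in $z$ and $b$, and
\begin{equation}
|\Theta|\le C(R^2+\omega^{-2})\,\frac{\mu^2}{\omega^4}\log\frac{2\mu}\omega . \label{Theta}
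\end{equation}
By Cauchy's estimate on $|b|=\omega/3$, its Taylor coefficients in $b$ obey
\begin{equation}
|\Theta_n|\le C(R^2+\omega^{-2})\,\omega^{-2}(3/\omega)^n . \label{Thetan}
\end{equation}

Return to real $b$, in units $|b|=1$. Differentiating the series for $D$ at large $\omega$, and continuing analytically,
\[
D''''(z)=-6\Big(\Theta-\sum_{n\le3}\Theta_nb^n\Big).
\]
The most singular term, $\Theta_3$, is a sum of triangles with $m_1+m_2+m_3=7$. By eq.~(\ref{furry}) it is imaginary at $z=i\omega$, so it does not contribute to $\Phi$. We integrate four times from $i\infty$. There are no boundary terms, by eq.~(\ref{Dbound}) and Cauchy's estimate. Eqs.~(\ref{Theta}) and (\ref{Thetan}) then show that $D/R^2$ is locally bounded in the cone, uniformly in $R$, and that
\begin{equation}
|\Phi(\omega)|\le C\begin{cases}(R^2+\omega^{-2})\log^2(2/\omega),&\omega\le1,\\ R^2/\omega^2,&\omega\ge1.\end{cases} \label{dom}
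\end{equation}

For $\omega<R^{-3/2}$ we use instead eq.~(\ref{low}) with $p=13/4$. This range contributes $O(R^{15/8}\log R)$ to $\int|\Phi|\,d\omega$. Above it, the term $\omega^{-2}$ in the first line of eq.~(\ref{dom}) contributes $O(R^{3/2}\log^2R)$. Both are $o(R^2)$. The limit of $\Phi/R^2$ may therefore be taken under the integral in eq.~(\ref{exact}). By Vitali's theorem it suffices to find the limit of $D(i\omega)/R^2$ for large $\omega$.

\medskip\noindent{\it Reduction to a flat border.} Here we follow Kac \cite{kac}. By eq.~(\ref{zero}), the $x$ integral in eq.~(\ref{loop}) can be replaced by $-b^n$ times the volume of those $x\in R\Omega$ for which some $x+y_j$ lies outside. This volume is at most $R^2|\partial\Omega|\sum|y_j|$. Writing the border locally as a graph, with outer normal $e$, it equals
\[
R^2\int_{\partial\Omega}\max(0,e\cdot y_1,\dots,e\cdot y_{n-1})\,dS+o(R^2).
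\]
The kernel $k_n$ is rotation invariant, and eq.~(\ref{high}) dominates the sum over $n$. Hence $D(i\omega)/R^2\to|\partial\Omega|\,S(\omega)$, where
\[
S(\omega)=\sum_{n\ge4}\frac{(-b)^n}n\int k_n(y)\max(0,e\cdot y_1,\dots,e\cdot y_{n-1})\,dy
\]
does not depend on $e$.

Fourier transform in the directions parallel to the border. A momentum $q$ leaves the one-dimensional operator $-i\sigma_3\partial+|q|\sigma_1$. Put
\[
u=q^2,\qquad \omega_1=\omega+ib,\qquad \kappa_0=\sqrt{u+\omega^2},\qquad\kappa_1=\sqrt{u+\omega_1^2}.
\]
The free one-dimensional propagator is bounded by $2e^{-\kappa_0|x|}$. The $n$-th term is thus $O(\kappa_0^{-n})$, and its $q$ integral converges absolutely.

On a slab $0<x<L$, the $x$ integral of a loop is $[L-\max(0,y_j)-\max(0,-y_j)]_+$. So, order by order, $2S$ is the integral over $d^2q/(2\pi)^2$ of the constant term of the slab's $\log\dfour$ as $L\to\infty$.

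By the Jost--Pais relation \cite{jp}, this $\log\dfour$ is $[\log T]_{\ge4}$. Here $T$ is the inverse transmission amplitude, and $[\ ]_{\ge4}$ removes the cubic Taylor polynomial in $b$. Indeed, varying the transfer matrix gives $\partial_b\log T=\int_0^L\tr\,g_b(x,x)\,dx$, where $g_b$ is the slab propagator, and the Born series of $g_b$ generates the loops. The transfer matrix is $\exp L(|q|\sigma_2-\omega_1\sigma_3)$, so
\[
T=e^{-\kappa_0L}\Big[\cosh\kappa_1L+\frac{u+\omega\omega_1}{\kappa_0\kappa_1}\sinh\kappa_1L\Big].
\]
It follows that
\begin{equation}
S=\frac1{8\pi}\int_0^\infty[\ell]_{\ge4}\,du,\qquad \ell=\log\frac{(\kappa_0+\kappa_1)^2+b^2}{4\kappa_0\kappa_1}.
\end{equation}

\medskip\noindent{\it The surface tension.} By analyticity in $b$ we may compute this integral for real $\omega_1$ near $\omega$. Put $t=(\kappa_0+\kappa_1)^2$, $\Sigma=\omega+\omega_1$ and $\epsilon=\omega-\omega_1$. Then
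\[
u=\frac{(t-\Sigma^2)(t-\epsilon^2)}{4t},\qquad \ell=\log\frac{1-\epsilon^2/t}{1-\epsilon^2\Sigma^2/t^2},
\]
\[
u\,\frac{d\ell}{dt}=\frac{\omega^2}{t+\epsilon\Sigma}+\frac{\omega_1^2}{t-\epsilon\Sigma}-\frac{2\Sigma^2+\epsilon^2}{4t}+\frac{\epsilon^2\Sigma^2}{4t^2}.
\]
Integrate by parts from $t=\Sigma^2$. With $h(x)=x^2\log x$, as $u_0\to\infty$,
\[
\int_0^{u_0}\ell\,du=h(\omega)+h(\omega_1)-2h(\Sigma/2)+\frac{b^2}4(\log u_0+2)+o(1).
\]
Therefore
\begin{equation}
S(\omega)=\frac1{8\pi}\big[h(\omega+ib)-2h(\omega+ib/2)\big]_{\ge4}.
\end{equation}
This is analytic for $\re\omega>0$, so it gives the limit for all $\omega>0$.

Since $h'''=2/x$, Taylor's formula gives
\[
\int_0^\infty\re\,[h(\omega+ib)]_{\ge4}\,d\omega=-\int_0^{|b|}(|b|-s)^2\int_0^\infty\frac{s\,d\omega}{\omega^2+s^2}\,ds=-\frac\pi6|b|^3 .
\]
The surface tension is then
\begin{equation}
-\frac1\pi\int_0^\infty\re S\,d\omega=\frac1{8\pi^2}\cdot\frac\pi6\Big(1-\frac14\Big)|b|^3=\frac{|b|^3}{64\pi},
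\end{equation}
which proves eq.~(\ref{two}).

For a sphere,
\begin{equation}
W=-\frac{b^4R^3}{18\pi}+\frac{|b|^3R^2}{16}+o(R^2).
\end{equation}
This can be checked against a published number. At $|b|=20$ eV and $|b|R=20$, the phase-shift calculation of \cite{kt} gives $W\simeq-2.3$ keV. The condensate term alone is $-2.83$ keV. With the surface term the value is $-2.33$ keV.

\section{Comparison with Fischbach's discrete sum}

The bounds of section 2 involve no averaging over neutron positions, so they apply to the system of \cite{fisc,fw}. Place $N$ neutrons at any points with $|x_i-x_j|\ge r_c$, and take
\[
V(x)=-\frac{G_F}{\sqrt2}\sum_{j=1}^N\rho(x-x_j).
\]
Here $\rho$ is the normalized uniform density on a ball of radius $r_c/2$.

Fischbach and Woodahl ask that any resummation reproduce the two-body force. From eq.~(\ref{kernel}),
\[
\int_0^\infty\tr\,G(x)G(-x)\,d\omega=\int_0^\infty\frac{(1+2\omega r)e^{-2\omega r}}{8\pi^2r^4}\,d\omega=\frac1{8\pi^2r^5}.
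\]
The second order of eq.~(\ref{schw}) thus consists of one-neutron self-energies and the pair potential $G_F^2/16\pi^3r^5$, folded with $\rho$. This is the Feinberg--Sucher potential \cite{fs} used in \cite{fisc,fw}. Its contribution is agreed to be harmless.

All other orders are in $W$. The balls do not overlap, so
\[
\|V\|_1=\frac{NG_F}{\sqrt2},\qquad v=\frac{6G_F}{\sqrt2\,\pi r_c^3}\simeq0.97\ {\rm keV},\qquad a=\frac{r_c}6,\qquad av\simeq4\times10^{-7}.
\]
The bracket in eq.~(\ref{explicit}) is below $9.1$, and $v^3G_F/\sqrt2\simeq7.6\times10^{-24}$ GeV. Hence
\begin{equation}
|W|<N\times10^{-22}\ {\rm GeV}. \label{number}
\end{equation}
{\it This holds for every $N$ and every allowed configuration.} It therefore survives averaging with any neutron correlations that respect the hard core. Another form factor changes only the values of $v$ and $a$ in eq.~(\ref{explicit}). Some finite size is needed, since $V$ must be bounded.

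The relation to the sum over $k$-body potentials can be made exact. For a subset $J$ of the neutrons, let $W_J$ be the energy (\ref{exact}) of that subset alone. By inclusion and exclusion,
\[
W=\sum_Iw_I,\qquad w_I=\sum_{J\subset I}(-1)^{|I|-|J|}\,W_J .
\]
This sum is finite. It has $\binom Nk$ terms with $|I|=k$, just as in \cite{fisc}. For $k\ge4$, the lowest order of $w_I$ in $G_F$ is the loop that meets each neutron of $I$ once, which is Fischbach's $k$-body potential. The higher orders are the repeated scatterings whose omission was pointed out in \cite{agp}. Eq.~(\ref{number}) proves that the complete sum is small. The cancellations rejected as unphysical in \cite{f18} do occur, in every star and in every subset of its neutrons taken alone. They follow from the self-adjointness of $H$, through eq.~(\ref{low}).

\section{Conclusion}

For static neutrons, the resummed energy of multibody neutrino exchange is bounded by a universal multiple of $\int V^4$, with no assumption of uniformity, symmetry or weak coupling. For discrete neutrons with a hard core it is below $10^{-22}$ GeV per neutron, so it implies no lower bound on the neutrino mass. The condensate energy found in \cite{agp} is the exact leading term for a large continuous star of any profile. A sharp border adds the surface tension $|b|^3/64\pi$, whatever the shape of the star. We have not determined the best constant in eq.~(\ref{main}). By eq.~(\ref{bulk}), it is at least $1/24\pi^2$.

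\begin{thebibliography}{99}
\bibitem{fisc} E. Fischbach, Ann. Phys. 247 (1996) 213.
\bibitem{agp} As. Abada, M.B. Gavela and O. P\`ene, Phys. Lett. B387 (1996) 315, hep-ph/9605423.
\bibitem{sea} A. Loeb, Phys. Rev. Lett. 64 (1990) 115; A.Yu. Smirnov and F. Vissani, hep-ph/9604443; M. Kachelriess, hep-ph/9712363.
\bibitem{apr} As. Abada, O. P\`ene and J. Rodr\'\i guez-Quintero, Phys. Lett. B423 (1998) 355; Phys. Rev. D58 (1998) 073001.
\bibitem{kt} K. Kiers and M.H.G. Tytgat, Phys. Rev. D57 (1998) 5970; hep-ph/9807412.
\bibitem{am} J. Arafune and Y. Mimura, hep-ph/9805395.
\bibitem{fw} E. Fischbach and B. Woodahl, hep-ph/9801387.
\bibitem{f18} E. Fischbach, arXiv:1809.09731.
\bibitem{schw} J. Schwinger, Phys. Rev. 94 (1954) 1362.
\bibitem{simon} B. Simon, {\it Trace Ideals and Their Applications}, 2nd ed. (AMS, 2005), chapters 1, 2, 4 and 9.
\bibitem{ghls} P. Gravejat, C. Hainzl, M. Lewin and \'E. S\'er\'e, arXiv:1204.2893.
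\bibitem{wk} G.A. Rinker and L. Wilets, Phys. Rev. A12 (1975) 748; M. Gyulassy, Nucl. Phys. A244 (1975) 497.
\bibitem{lt} E.H. Lieb and W. Thirring, Phys. Rev. Lett. 35 (1975) 687.
\bibitem{cm} R.R. Coifman and Y. Meyer, Ast\'erisque 57 (1978).
\bibitem{stein} E.M. Stein, {\it Harmonic Analysis} (Princeton University Press, 1993).
\bibitem{drf} J. Duoandikoetxea and J.L. Rubio de Francia, Invent. Math. 84 (1986) 541.
\bibitem{flls} R.L. Frank, M. Lewin, E.H. Lieb and R. Seiringer, arXiv:1108.4246.
\bibitem{ll} J. Lampart and M. Lewin, arXiv:1506.00895.
\bibitem{kac} M. Kac, Duke Math. J. 21 (1954) 501.
\bibitem{jp} R. Jost and A. Pais, Phys. Rev. 82 (1951) 840.
\bibitem{fs} G. Feinberg and J. Sucher, Phys. Rev. 166 (1968) 1638.
\end{thebibliography}

\end{document}
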